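\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\m}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A_{\mathcal E}}
\newcommand{\cP}{\mathscr P^a(X)}
\newcommand{\sfP}{\mathsf P}
\newcommand{\rmI}{\mathrm I_{2K}}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dds}{\frac{\mathrm d}{\mathrm ds}}
\newcommand{\ddr}{\frac{\mathrm d}{\mathrm dr}}
\newcommand{\BE}{\mathsf{BE}(K,\infty)}
\newcommand{\EVI}{\mathsf{EVI}_K}
\DeclareMathOperator{\ent}{Ent}
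\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A short proof of EVI in energy measure spaces]
{Gradient contractivity, the integral maximum principle\\
and a short proof of EVI in energy measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambrosio, Erbar and Savar\'e proved that, under the Bakry--\'Emery condition,
the heat semigroup of a strongly local Dirichlet form satisfies the evolution
variational inequality for the entropy, relative to the dual transport distance
induced by the form. We obtain this theorem, in the same generality and with the
same constants, by adding two elementary estimates for the heat semigroup: the
log-Harnack inequality and the integral maximum principle. No auxiliary equation
has to be solved.

A separate argument gives the inequality for the dynamic transport distance, and
shows that the two distances agree on measures of finite entropy.
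\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lower bound $K\in\R$ on the Ricci curvature can be expressed through the heat
semigroup $\sfP$ in two ways. One is the Bakry--\'Emery gradient estimate
\begin{equation}\label{eq:introBE}
  \Gamma(\sfP_tf)\le\e^{-2Kt}\,\sfP_t\Gamma(f)\;.
\end{equation}
The other is the evolution variational inequality $\EVI$ for the heat flow
$\mu_t$ of a probability measure, relative to a quadratic transport distance $W$:
\begin{equation}\label{eq:introEVI}
  \frac{\mathrm d^+}{\mathrm dt}\frac12W^2(\mu_t,\sigma)+\frac K2W^2(\mu_t,\sigma)
  \le\ent(\sigma)-\ent(\mu_t)\;.
\end{equation}
Ambrosio, Gigli and Savar\'e \cite{AGS} deduced \eqref{eq:introEVI} from
\eqref{eq:introBE} in metric measure spaces. Their proof, which develops the
Eulerian method of \cite{OW,DS}, estimates action and entropy along carefully
regularized curves of measures; see also the accounts in \cite[Sect.~6]{BGL} and
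\cite{Gigli}.

Ambrosio, Erbar and Savar\'e \cite{AES} then removed all topological and metric
assumptions. To a Dirichlet form $\cE$ on a probability space they attach two
extended distances: a dual one, $W_{\cE,*}$, defined by subsolutions of the
Hamilton--Jacobi equation, and a dynamic one, $W_\cE$, of Benamou--Brenier type.
Their main result \cite[Thm.~11.1]{AES} is that \eqref{eq:introBE} implies
\eqref{eq:introEVI} for $W=W_{\cE,*}$. The proof first regularizes a subsolution
$\phi$ in space, so that its Laplacian becomes bounded. It then solves a backward
parabolic equation whose coefficients depend on $\phi$. This requires
J.-L.~Lions' existence theorem, maximal $L^2$ regularity and a comparison
principle for that equation. The case $W=W_\cE$ \cite[Cor.~11.3]{AES} follows from
a self-improvement theorem for $\EVI$ and from the identification of $W_\cE$ with
the length distance of $W_{\cE,*}$.

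The purpose of this note is to give a proof that uses the heat semigroup only.
It rests on two inequalities, valid for all bounded $f$ and obtained by one
differentiation each:
\begin{gather}
  \int\sfP_tf\dd\mu-\int\log\sfP_t\e^f\dd\sigma
  \le\frac{W_{\cE,*}^2(\mu,\sigma)}{4\,\rmI(t)}\;,
  \qquad \rmI(t):=\int_0^t\e^{2Kr}\dd r\;,\label{eq:harnack}\\
  \int(\sfP_t\e^f)^2\,\e^{-\phi_0/t}\dd\m\le\int\e^{2f-\phi_1/t}\dd\m
  \qquad\text{if }\ \partial_s\phi_s+\tfrac12\Gamma(\phi_s)\le0\;.\label{eq:davies}
\end{gather}
By the variational formula for the entropy, \eqref{eq:davies} gives an upper
bound for $\int\log\sfP_t\e^f\dd\sigma$. Inserting this bound in
\eqref{eq:harnack} gives exactly the dual form of an integrated version of
\eqref{eq:introEVI}.

Both inequalities are classical. The first is the log-Harnack inequality
\cite{Wang97,BoGL,Wang10}, and the subsolution used to prove it already occurs,
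for another purpose, in \cite[Lem.~10.9]{AES}. The second is the integral maximum
principle behind the Gaffney--Davies bounds \cite{Gaffney,Davies,Grigoryan}, and
involves no curvature. The idea of dualizing distance and entropy together is
taken from \cite{AES}. Two other earlier results are close to our argument.
Bakry, Gentil and Ledoux \cite[Sect.~1]{BGL}, following \cite{BoGL}, derive from
the log-Harnack inequality our estimate \eqref{eq:int} \emph{without} the distance
term on its left-hand side. Moreover, what we extract from \eqref{eq:davies} is a
dual version of the lower bound for the entropic cost by
$\frac1{4t}W^2+\frac12(\text{difference of entropies})$, known in Euclidean space
from the large deviation approach to gradient flows \cite{ADPZ,DLR,EMR}. Our
contribution is the observation that the two estimates add up to $\EVI$ with no
loss in the constants. We have not found this in the literature.

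Section~\ref{sec:prel} fixes the setting and contains the only approximation of
subsolutions that we need, a convolution in time. Section~\ref{sec:EVI} proves
\eqref{eq:harnack}, \eqref{eq:davies} and the main theorem.

Section~\ref{sec:dyn} is a complement, not used in the proof of the main theorem.
There we treat $W_\cE$ by explicit entropic interpolations, without length
distances or self-improvement. This also gives $W_\cE=W_{\cE,*}$ on measures of
finite entropy, which sharpens the identification of length distances in
\cite[Thm.~11.4]{AES}. No result of \cite{AES} is used in the proofs. The parts of
that paper concerning Cheeger energies are not discussed here.

\section{Preliminaries}\label{sec:prel}

\subsection{Dirichlet forms, heat flow and entropy}

We work on an \emph{energy measure space} $(X,\mathcal B,\cE,\m)$
\cite[Def.~10.1]{AES}. Thus $(X,\mathcal B,\m)$ is a probability space, and $\cE$
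is a strongly local symmetric Dirichlet form on $L^2=L^2(X,\m)$, with dense domain
$\V$ and carr\'e du champ $\Gamma$. As in \cite{AES}, the heat flow preserves mass,
that is, $1\in\V$ and $\Gamma(1)=0$. We set
\[
  \V_\infty:=\V\cap L^\infty\;,\qquad
  \cA:=\{f\in\V_\infty:\ \Gamma(f)\in L^\infty\}\;,
\]
and give $\V_\infty$ the sum of the norms of $\V$ and $L^\infty$. Inequalities
between functions hold $\m$-a.e. We use the following textbook facts
\cite[Ch.~I]{BH}.
\begin{itemize}
\item[(a)] $\Gamma:\V\times\V\to L^1$ is bilinear, symmetric, nonnegative and
continuous, and $\cE(f,g)=\int\Gamma(f,g)\dd\m$. The space $\V_\infty$ is stable
under products and under composition with smooth functions $\Phi$, and on it
\[
  \Gamma(fg,h)=f\,\Gamma(g,h)+g\,\Gamma(f,h)\;,\qquad
  \Gamma(\Phi(f),h)=\Phi'(f)\,\Gamma(f,h)\;.
\]
\item[(b)] The semigroup $\sfP$ of $\cE$ is symmetric and positivity preserving,
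with $\sfP_t1=1$. It is a strongly continuous contraction semigroup on $L^1$,
$L^2$ and $\V$. For $f\in L^2$ the curve $t\mapsto\sfP_tf$ belongs to
$C^1((0,\infty);\V)$, and
\[
  \frac{\mathrm d}{\mathrm dt}\int g\,\sfP_tf\dd\m=-\cE(\sfP_tf,g)
  \quad\forall g\in\V\;,\qquad \cE(\sfP_tf)\le\frac{\|f\|_2^2}t\;.
\]
\end{itemize}
Products and smooth functions of uniformly bounded $C^1$ curves in $L^2$ are again
$C^1$ curves in $L^2$, with the usual derivatives. This justifies the
differentiations along the heat flow below.

For instance, let $g,h\in L^\infty$, let $h_r:=\sfP_{t-r}h$, and let $\Phi$ be
smooth on a compact interval containing the values of $h$. The function
$r\mapsto\int\sfP_rg\;\Phi(h_r)\dd\m$ is continuous on $[0,t]$ and $C^1$ on
$(0,t)$, and (a), (b) give the familiar identity
\begin{equation}\label{eq:interp}
\begin{aligned}
  \ddr\int\sfP_rg\;\Phi(h_r)\dd\m
  &=-\cE\big(\sfP_rg,\Phi(h_r)\big)+\cE\big(h_r,\Phi'(h_r)\,\sfP_rg\big)\\
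  &=\int\sfP_rg\;\Phi''(h_r)\,\Gamma(h_r)\dd\m\;.
\end{aligned}
\end{equation}

Let $\cP$ be the set of probability measures $\mu=\rho\,\m$. We write
$\mu_t:=(\sfP_t\rho)\,\m$ and
$\ent(\mu)=\ent(\rho):=\int\rho\log\rho\dd\m\in[0,\infty]$, and we let $D(\ent)$
be the set where the entropy is finite. The Gibbs variational formula
\begin{equation}\label{eq:gibbs}
  \ent(\mu)=\sup_{\psi\in L^\infty}\Big(\int\psi\dd\mu-\log\int\e^\psi\dd\m\Big)
\end{equation}
shows in particular that $\ent$ is lower semicontinuous in $L^1$.

\subsection{The Bakry--\'Emery condition}

The following condition is assumed from now on, for some $K\in\R$.

\begin{definition}[The condition $\BE$]
The estimate \eqref{eq:introBE} holds for all $f\in\V$ and $t\ge0$.
\end{definition}

Integrate \eqref{eq:interp} with $\Phi(x)=x^2$ and arbitrary $g\ge0$, and use
$\sfP_r\Gamma(h_r)\ge\e^{2Kr}\Gamma(\sfP_th)$. This gives the usual bound
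$2\,\rmI(t)\,\Gamma(\sfP_th)\le\|h\|_\infty^2$. Hence, for every $\eta\in L^\infty$,
\begin{equation}\label{eq:dense}
  \sfP_\tau\eta\in\cA\quad\forall\tau>0\;,\qquad
  \sfP_\tau\eta\to\eta\quad\text{weakly$^*$ in $L^\infty$ as }\tau\downarrow0\;.
\end{equation}

\begin{remark}[The class of test functions]
In \cite[Def.~10.3]{AES} the estimate is written for $f\in\cA$, and in the proof of
\cite[Thm.~11.1]{AES} it is applied to functions of $\V$. The density of $\cA$ in
$L^2$ is implicit there. Without it $W_\cE$ would not be an extended distance,
because it would vanish between the normalized positive and negative parts of any
nonzero function orthogonal to $\cA$. Given this density, the two formulations are
equivalent. Indeed, the estimate on $\cA$ implies $\sfP_\tau\cA\subset\cA$. If
$f\in\V$ and $f_n\in\cA$ tend to $f$ in $L^2$, then
$\sfP_\tau f_n\to\sfP_\tau f$ in $\V$, while $\sfP_\tau f\to f$ in $\V$ as
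$\tau\downarrow0$. So $\cA$ is dense in $\V$, and the estimate extends by
continuity.
\end{remark}

\subsection{Hamilton--Jacobi subsolutions and the dual distance}

We recall the definition given in \cite[Def.~10.4]{AES}.

\begin{definition}[Dual distance]
A \emph{subsolution} is a bounded measurable function $\phi:[0,1]\times X\to\R$
such that $s\mapsto\phi_s$ is weakly$^*$ continuous in $L^\infty$, belongs to
$L^1(0,1;\V)$, and satisfies
\begin{equation}\label{eq:HJ}
  \dds\int\eta\,\phi_s\dd\m+\frac12\int\eta\,\Gamma(\phi_s)\dd\m\le0
  \quad\text{in }\mathcal D'(0,1)\qquad\forall\eta\in\cA,\ \eta\ge0\;.
\end{equation}
For $\mu,\sigma\in\cP$ we set
\begin{equation}\label{eq:dual}
  \frac12W_{\cE,*}^2(\mu,\sigma):=
  \sup\Big\{\int\phi_1\dd\mu-\int\phi_0\dd\sigma:\ \phi\text{ is a subsolution}\Big\}\;.
\end{equation}
\end{definition}

The substitution $\phi_s\mapsto-\phi_{1-s}$ shows that $W_{\cE,*}$ is symmetric. We
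call a subsolution \emph{regular} if $\phi\in C^1([0,1];\V_\infty)$ and
$\dot\phi_s+\frac12\Gamma(\phi_s)\le0$ for every $s$. The next lemma is the usual
convolution in time, cf.\ \cite[Lem.~7.7]{AES}.

\begin{lemma}[Regular subsolutions suffice]\label{lem:reg}
The supremum in \eqref{eq:dual} is unchanged if it is restricted to regular
subsolutions.
\end{lemma}

\begin{proof}
Let $\phi$ be a subsolution, $\kappa\in C_c^\infty(0,1)$ a probability density,
$\eps\in(0,1)$ and $\lambda:=1-\eps$. For $s\in[0,1]$ the function
$\kappa_s(r):=\eps^{-1}\kappa((r-\lambda s)/\eps)$ is a probability density in
$C_c^\infty(0,1)$, and $\partial_s\kappa_s=-\lambda\kappa_s'$. The curve
$\phi^\eps_s:=\lambda\int_0^1\kappa_s(r)\phi_r\dd r$ belongs to
$C^1([0,1];\V_\infty)$. Testing \eqref{eq:HJ} with $\kappa_s$ and using Jensen's
inequality, we get
\[
  \int\eta\,\dot\phi^\eps_s\dd\m
  \le-\frac{\lambda^2}2\int_0^1\kappa_s(r)\int\eta\,\Gamma(\phi_r)\dd\m\dd r
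  \le-\frac12\int\eta\,\Gamma(\phi^\eps_s)\dd\m
\]
for nonnegative $\eta\in\cA$. By \eqref{eq:dense} the resulting inequality holds
for all nonnegative $\eta\in L^\infty$, so $\phi^\eps$ is regular. Finally,
$\phi_0^\eps\to\phi_0$ and $\phi_1^\eps\to\phi_1$ weakly$^*$ as $\eps\downarrow0$.
\end{proof}

\section{From the log-Harnack inequality to EVI}\label{sec:EVI}

The following statement is \cite[Thm.~11.1]{AES}, together with the integrated
estimate proved there. We write $\mathrm d^+/\mathrm dt$ for the upper right
derivative.

\begin{theorem}[$\EVI$ for the dual distance]\label{thm:main}
Let $(X,\mathcal B,\cE,\m)$ be an energy measure space satisfying $\BE$. Let
$\mu\in\cP$ and $\sigma\in D(\ent)$ with $W_{\cE,*}(\mu,\sigma)<\infty$. Then
\begin{equation}\label{eq:int}
  \frac{W_{\cE,*}^2(\mu_t,\sigma)}{2t}+\ent(\mu_t)
  \le\frac{W_{\cE,*}^2(\mu,\sigma)}{2\,\rmI(t)}+\ent(\sigma)\qquad\forall t>0\;.
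\end{equation}
In particular $W_{\cE,*}(\mu_t,\sigma)$ and $\ent(\mu_t)$ are finite for $t>0$, and
\begin{equation}\label{eq:EVI}
  \frac{\mathrm d^+}{\mathrm dt}\frac12W_{\cE,*}^2(\mu_t,\sigma)
  +\frac K2W_{\cE,*}^2(\mu_t,\sigma)\le\ent(\sigma)-\ent(\mu_t)
  \qquad\forall t\ge0\;.
\end{equation}
\end{theorem}

\begin{proof}
In the first three steps $t>0$ is fixed.

\smallskip\noindent
\textbf{Step 1:} \emph{inequality \eqref{eq:harnack} holds for every
$f\in L^\infty$.}

Put $h_r:=\sfP_{t-r}\e^f$ and $u_r:=\sfP_r\log h_r$ for $r\in[0,t]$. The curve $u$
is bounded in $L^\infty$ and continuous in $L^2$, so it is weakly$^*$ continuous
and has a jointly measurable version. By (a) and (b) it is continuous in $\V$ on
$(0,t)$, with $\cE(u_r)^{1/2}\le C(t-r)^{-1/2}$. Thus $u\in L^1(0,t;\V)$. For
nonnegative $\eta\in\cA$, identity \eqref{eq:interp} with $\Phi=\log$ and $\BE$ give
\[
  \ddr\int\eta\,u_r\dd\m=-\int\eta\,\sfP_r\Gamma(\log h_r)\dd\m
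  \le-\e^{2Kr}\int\eta\,\Gamma(u_r)\dd\m\;.
\]
Define $r(s)$ for $s\in[0,1]$ by $\rmI(r(s))=s\,\rmI(t)$, so that
$r'(s)=\rmI(t)\,\e^{-2Kr(s)}$. Then $v_s:=2\,\rmI(t)\,u_{r(s)}$ is a subsolution.
Since $u_0=\log\sfP_t\e^f$ and $u_t=\sfP_tf$, inserting $v$ in \eqref{eq:dual}
gives \eqref{eq:harnack}.

\smallskip\noindent
\textbf{Step 2:} \emph{inequality \eqref{eq:davies} holds for every
$f\in L^\infty$ and every regular subsolution $\phi$.}

Put $k_s:=\sfP_{t(1-s)}\e^f$ and $w_s:=\e^{-\phi_s/t}$. The function
$s\mapsto\int k_s^2w_s\dd\m$ is continuous on $[0,1]$. For $s\in(0,1)$,
\begin{align*}
  \dds\int k_s^2w_s\dd\m
  &=2t\,\cE(k_s,k_sw_s)-\frac1t\int k_s^2w_s\,\dot\phi_s\dd\m\\
  &\ge\int\Big(2t\,\Gamma(k_s)-2k_s\Gamma(k_s,\phi_s)
     +\frac{k_s^2}{2t}\,\Gamma(\phi_s)\Big)w_s\dd\m\ \ge\ 0\;,
\end{align*}
because $|\Gamma(k_s,\phi_s)|\le\Gamma(k_s)^{1/2}\Gamma(\phi_s)^{1/2}$. Comparing
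the values at $s=0$ and $s=1$ gives \eqref{eq:davies}.

\smallskip\noindent
\textbf{Step 3:} \emph{proof of \eqref{eq:int}.}

Given a regular subsolution $\phi$ and $\psi\in L^\infty$, choose
$f:=\frac12(\psi+\phi_1/t)$. Apply \eqref{eq:gibbs} to $\sigma$ with the bounded
test function $2\log\sfP_t\e^f-\phi_0/t$, and then use \eqref{eq:davies}:
\[
  2\int\log\sfP_t\e^f\dd\sigma-\frac1t\int\phi_0\dd\sigma
  \le\ent(\sigma)+\log\int\e^\psi\dd\m\;.
\]
Add twice \eqref{eq:harnack}, recalling that $\int\sfP_tf\dd\mu=\int f\dd\mu_t$:
\[
  \frac1t\Big(\int\phi_1\dd\mu_t-\int\phi_0\dd\sigma\Big)
  +\Big(\int\psi\dd\mu_t-\log\int\e^\psi\dd\m\Big)
  \le\frac{W_{\cE,*}^2(\mu,\sigma)}{2\,\rmI(t)}+\ent(\sigma)\;.
\]
By Lemma~\ref{lem:reg} and \eqref{eq:gibbs}, taking the supremum over $\phi$ and
$\psi$ gives \eqref{eq:int}. Both terms on its left-hand side are nonnegative,
hence finite.

\smallskip\noindent
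\textbf{Step 4:} \emph{proof of \eqref{eq:EVI}.}

Let $q(t):=\frac12W_{\cE,*}^2(\mu_t,\sigma)$, which is finite for all $t\ge0$.
Applying \eqref{eq:int} to $\mu_t$ for a time $\tau>0$, we find
\[
  \frac{q(t+\tau)-q(t)}\tau+\Big(\frac1\tau-\frac1{\rmI(\tau)}\Big)q(t)
  \le\ent(\sigma)-\ent(\mu_{t+\tau})\;.
\]
As $\tau\downarrow0$ the coefficient in parentheses tends to $K$, and
$\liminf\ent(\mu_{t+\tau})\ge\ent(\mu_t)$. This proves \eqref{eq:EVI}. If $t=0$
and $\ent(\mu)=\infty$, it shows that both sides equal $-\infty$.
\end{proof}

Dropping the first term in \eqref{eq:int} gives the $L\log L$ regularization
estimate of \cite[Cor.~11.2]{AES}.

\begin{remark}[Why no auxiliary equation is needed]
The scheme of \cite{AES} requires a curve $U_s$, with prescribed value at $s=1$,
such that
\[
  \partial_sU_s+t\Delta U_s+\tfrac12\Gamma(U_s)\le0\;,\qquad
  \dds\int\e^{(U_s-\phi_s)/t}\dd\m\ge0\;,
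\]
where $\Delta$ is the generator of $\sfP$. There the second condition is met with
equality, by solving a Fokker--Planck equation whose drift is the gradient of
$\phi$. Here the first one is met with equality, by the explicit function
$U_s=2t\log\sfP_{t(1-s)}\e^{f}$. The second condition is then Step~2, in which the
Laplacian of $\phi$ never appears.
\end{remark}

\section{From the dual distance to the dynamic one}\label{sec:dyn}

We now turn to the second distance of \cite[Def.~10.4]{AES}.

\begin{definition}[Dynamic distance]
A nonnegative $c\in L^2(0,T)$ is a \emph{speed bound} for a curve of probability
densities $(\rho_r)_{r\in[0,T]}$ if
\begin{equation}\label{eq:CE}
  \Big|\int\eta\,(\rho_b-\rho_a)\dd\m\Big|
  \le\int_a^bc(r)\Big(\int\Gamma(\eta)\,\rho_r\dd\m\Big)^{1/2}\dd r
\end{equation}
for all $\eta\in\cA$ and $0\le a\le b\le T$. For $\mu,\sigma\in\cP$, the quantity
$W_\cE^2(\mu,\sigma)$ is the infimum of $\int_0^1c^2\dd r$ over all curves on
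$[0,1]$ joining $\sigma$ to $\mu$ and all their speed bounds.
\end{definition}

Rescaling time gives $W_\cE^2(\rho_T\m,\rho_0\m)\le T\int_0^Tc^2\dd r$. Reversing
and concatenating curves gives symmetry and the triangle inequality. Along a curve
with a speed bound, $r\mapsto\int\eta\rho_r\dd\m$ is continuous for $\eta\in\cA$,
and therefore Borel for $\eta\in L^\infty$ by \eqref{eq:dense}.

It turns out that $W_\cE$ can replace $W_{\cE,*}$ on the left-hand side of
\eqref{eq:int} at no cost. Part (i) below is \cite[Cor.~11.3]{AES}.

\begin{theorem}[$\EVI$ for the dynamic distance and equality of the distances]
\label{thm:dyn}
Under the assumptions of Theorem~\ref{thm:main},
\begin{equation}\label{eq:mixed}
  \frac{W_\cE^2(\mu_t,\sigma)}{2t}+\ent(\mu_t)
  \le\frac{W_{\cE,*}^2(\mu,\sigma)}{2\,\rmI(t)}+\ent(\sigma)\qquad\forall t>0\;.
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] Theorem~\ref{thm:main} holds with $W_\cE$ in place of $W_{\cE,*}$;
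\item[(ii)] $W_\cE=W_{\cE,*}$ on $D(\ent)\times D(\ent)$.
\end{itemize}
\end{theorem}

We need two lemmas. The first is the easy comparison \cite[Prop.~10.5]{AES}, whose
proof we include.

\begin{lemma}[Weak duality]\label{lem:weak}
$W_{\cE,*}\le W_\cE$ on $\cP\times\cP$.
\end{lemma}

\begin{proof}
Let $(\rho_s)_{s\in[0,1]}$ have speed bound $c$, and let $\phi$ be a regular
subsolution. Then $\Gamma(\phi_s)\le-2\dot\phi_s$ is uniformly bounded, so
$\phi_s\in\cA$. Put $F(s):=\int\phi_s\rho_s\dd\m$ and
$G(s):=\int\dot\phi_s\rho_s\dd\m$; the latter function is bounded and Borel. By
\eqref{eq:CE}, the decomposition
\[
  F(b)-F(a)=\int(\phi_b-\phi_a)\rho_a\dd\m+\int\phi_b\,(\rho_b-\rho_a)\dd\m
\]
shows that $F$ is absolutely continuous. By \eqref{eq:CE} and Young's inequality,
the last integral is at most
$\int_a^b\big(\frac12c^2(r)-\int\dot\phi_b\,\rho_r\dd\m\big)\dd r$. Since $\dot\phi$
is continuous in $L^\infty$, as $b\downarrow a$ we obtain
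\[
  F(b)-F(a)\le(b-a)\,G(a)+\int_a^b\Big(\frac12c^2-G\Big)\dd r+o(b-a)\;.
\]
By Lebesgue's differentiation theorem $F'\le\frac12c^2$ a.e. Hence
$F(1)-F(0)\le\frac12\int_0^1c^2\dd r$, and Lemma~\ref{lem:reg} gives the claim.
\end{proof}

The second lemma is the standard computation along entropic interpolations
\cite{GLR,GT}. For fixed $t>0$ and $f\in L^\infty$ we set
\[
  T_f\varrho:=\e^f\,\sfP_t\Big(\frac{\varrho}{\sfP_t\e^f}\Big)\;,\qquad
  J_f(\varrho):=\int f\,T_f\varrho\dd\m-\int\varrho\,\log\sfP_t\e^f\dd\m\;.
\]
Both $T_f:L^1\to L^1$ and $J_f:L^1\to\R$ are linear and continuous.

\begin{lemma}[Entropic interpolation]\label{lem:entropic}
Let $\varrho$ be a probability density with $\log\varrho\in L^\infty$. Then
$J_f(\varrho)\ge0$, and there is a curve of probability densities
$(\rho_r)_{r\in[0,t]}$ from $\varrho$ to $T_f\varrho$, with a speed bound $c$,
such that
\begin{equation}\label{eq:entropic}
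  \frac12\int_0^tc^2\dd r+\ent(\rho_t)=\ent(\varrho)+2J_f(\varrho)\;,\qquad
  \sup_r\ent(\rho_r)\le\ent(\varrho)+J_f(\varrho)\;.
\end{equation}
\end{lemma}

\begin{proof}
Put $g_r:=\sfP_r(\varrho/\sfP_t\e^f)$, $h_r:=\sfP_{t-r}\e^f$ and $\rho_r:=g_rh_r$.
By the symmetry of $\sfP$ each $\rho_r$ has mass one. Identity \eqref{eq:interp}
with $\Phi(x)=x\log x$, used in both directions of time, gives
\begin{align*}
  -\ddr\int\rho_r\log g_r\dd\m&=\int\Gamma(\log g_r)\,\rho_r\dd\m=:\alpha(r)\;,\\
  \ddr\int\rho_r\log h_r\dd\m&=\int\Gamma(\log h_r)\,\rho_r\dd\m=:\beta(r)\;.
\end{align*}
So the nonnegative functions $\alpha,\beta$ are integrable on $(0,t)$, and
\[
  \int_0^t\beta\dd s=J_f(\varrho)\;,\qquad
  \ent(\rho_r)=\ent(\varrho)+\int_0^r(\beta-\alpha)\dd s\;.
\]
For $\eta\in\cA$ we have
\[
  \ddr\int\eta\,\rho_r\dd\m=\cE(h_r,\eta g_r)-\cE(g_r,\eta h_r)
  =\int\Gamma(\eta,\log h_r-\log g_r)\,\rho_r\dd\m\;.
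\]
By the Cauchy--Schwarz inequality $c:=\sqrt{2\alpha+2\beta}$ is a speed bound, and
all the assertions follow.
\end{proof}

By continuity, $J_f\ge0$ on all probability densities. It remains to choose $f$ so
that the interpolation starting from $\sigma$ ends close to $\mu_t$.

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Fix $t>0$ and write $\sigma=\varrho\,\m$, $\mu_t=\zeta\,\m$. By \eqref{eq:harnack},
\[
  \Psi(f):=\int f\zeta\dd\m-\int\varrho\,\log\sfP_t\e^f\dd\m
  \ \le\ S:=\frac{W_{\cE,*}^2(\mu,\sigma)}{4\,\rmI(t)}\qquad\forall f\in L^\infty\;.
\]

\smallskip\noindent
\textbf{Step 1:} \emph{choice of $f$.}
The functional $\Psi$ is concave, by H\"older's inequality for $\sfP_t$. It is
$L^2$-continuous on the closed, bounded, convex set $\{|f|\le n\}\subset L^2$, so
it attains its maximum on this set at some $f_n$. Its derivative at $f_n$ in a
direction $k\in L^\infty$ is $\int k\,(\zeta-T_{f_n}\varrho)\dd\m$. This must be
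nonpositive for $k=n\sign(\zeta-T_{f_n}\varrho)-f_n$, whence
\[
  n\,\|\zeta-T_{f_n}\varrho\|_1\le\int f_n(\zeta-T_{f_n}\varrho)\dd\m
  =\Psi(f_n)-J_{f_n}(\varrho)\le S-J_{f_n}(\varrho)\;.
\]
Therefore $0\le J_{f_n}(\varrho)\le S$ and $T_{f_n}\varrho\to\zeta$ in $L^1$.

\smallskip\noindent
\textbf{Step 2:} \emph{proof of \eqref{eq:mixed}.}
Let $\varrho_n$ be the truncation $(\varrho\vee N^{-1})\wedge N$, normalized to
have mass one. Here $N=N(n)\ge n$ is so large that
$\|T_{f_n}(\varrho_n-\varrho)\|_1+|J_{f_n}(\varrho_n-\varrho)|\le1/n$. By dominated
convergence $\ent(\varrho_n)\to\ent(\sigma)$. Lemma~\ref{lem:entropic}, applied to
$f_n$ and $\varrho_n$, provides curves $\rho^n$ with speed bounds $c_n$ such that
$\rho_0^n\to\varrho$ and $\rho_t^n\to\zeta$ in $L^1$, and
\begin{equation}\label{eq:bounds}
  \limsup_{n\to\infty}\Big(\frac12\int_0^tc_n^2\dd r+\ent(\rho^n_t)\Big)
  \le\ent(\sigma)+2S\;,\qquad\sup_{n,r}\ent(\rho_r^n)<\infty\;.
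\end{equation}
By the Dunford--Pettis theorem, sublevels of $\ent$ are weakly sequentially compact
in $L^1$. Pass to a subsequence along which $c_n\to c$ weakly in $L^2(0,t)$ and
$\rho_r^n$ converges weakly in $L^1$ for all rational $r$. For $\eta\in\cA$ the
functions $r\mapsto\int\eta\rho_r^n\dd\m$ are equicontinuous by \eqref{eq:CE}, so
they converge for every $r$. By \eqref{eq:dense}, $\cA$ separates the points of
$L^1$. Hence $\rho_r^n$ has a weak limit $\rho_r$ for every $r\in[0,t]$.

For $\eta\in\cA$ the functions $r\mapsto(\int\Gamma(\eta)\rho_r^n\dd\m)^{1/2}$ now
converge pointwise and boundedly, hence strongly in $L^2(0,t)$. Thus \eqref{eq:CE}
passes to the limit, and $c$ is a speed bound for the curve $\rho$, which joins
$\varrho$ to $\zeta$. It follows that
$W_\cE^2(\mu_t,\sigma)\le t\liminf_n\int_0^tc_n^2\dd r$. Together with
\eqref{eq:bounds} and the lower semicontinuity of $\ent$, this proves
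\eqref{eq:mixed}.

\smallskip\noindent
\textbf{Step 3:} \emph{proof of \textup{(i)} and \textup{(ii)}.}
Lemma~\ref{lem:weak} and \eqref{eq:mixed} give \eqref{eq:int} with $W_\cE$ on both
sides. Step~4 of the proof of Theorem~\ref{thm:main} then applies unchanged, which
proves (i).

For (ii), by Lemma~\ref{lem:weak} it suffices to show
$W_\cE(\mu,\sigma)\le W_{\cE,*}(\mu,\sigma)$ when $\mu,\sigma\in D(\ent)$ and the
right-hand side is finite. Apply \eqref{eq:mixed} to the pairs $(\mu,\mu)$ and
$(\mu,\sigma)$, noting that $W_{\cE,*}(\mu,\mu)\le W_\cE(\mu,\mu)=0$:
\begin{align*}
  W_\cE(\mu,\sigma)&\le W_\cE(\mu,\mu_t)+W_\cE(\mu_t,\sigma)\\
  &\le\big(2t\ent(\mu)\big)^{1/2}
  +\Big(\frac t{\rmI(t)}W_{\cE,*}^2(\mu,\sigma)+2t\ent(\sigma)\Big)^{1/2}\;.
\end{align*}
Letting $t\downarrow0$ concludes the proof.
\end{proof}

\end{document}
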